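\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,mdframed}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Alg}{\overline{\Q}}
\newcommand{\zero}{\mathcal{Z}}
\newcommand{\orb}{\textnormal{\textsc{Orbit}}}
\newcommand{\sk}{\textnormal{\textsc{Skolem}}}

\title{On the Subspace Orbit Problem\\ Beyond Logarithmic Target Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Subspace Orbit Problem asks whether the orbit of a vector under a matrix ever enters a given linear subspace. Bacik and Varonka proved it decidable when the dimension $t$ of the target and the inherent dimension $d$ of the orbit satisfy $t\le 2\log_3 d$.

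We prove decidability for $t\le(\frac12-o(1))(\log_2 d)^2/\log_2\log_2 d$, and in the new low-dimensional cases $(d,t)=(8,5)$ and $(11,6)$. If the ratios of the eigenvalues generate a group of fixed rank $m$, the range extends to $t$ of order $d^{2/m}$. In the other direction, our method cannot in general pass $(\frac14+o(1))(\log_2 d)^2$, and the range $t\le(3d)^{2/3}$ is as hard as the rational Skolem Problem of order~$5$, already for $m=3$. Assuming the $p$-adic Schanuel Conjecture, we obtain decidability for all $t<d^{2/3}$.
\end{abstract}

\section{Introduction}

A \emph{linear dynamical system} (LDS) is a pair $(A,\bm x)\in\Alg^{d\times d}\times\Alg^d$, and its \emph{orbit} is the sequence $\bm x,A\bm x,A^2\bm x,\dots$. Kannan and Lipton~\cite{KL} showed how to decide whether a rational orbit visits a given point, and raised the same question for subspaces.

\begin{mdframed}
\textbf{\textsc{Subspace Orbit Problem}.}\\
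Given an LDS $(A,\bm x)$ and a subspace $S\subseteq\Alg^d$, decide whether $A^n\bm x\in S$ for some $n\in\N$.
\end{mdframed}

Chonev, Ouaknine and Worrell~\cite{COW} solved the rational case for $\dim S\le3$. When $S$ is a hyperplane, one obtains the Skolem Problem, which asks whether a linear recurrence sequence (LRS) has a zero. That problem is decidable up to order~$4$~\cite{MST,Ver,Bacik}. Its restriction $\sk_\Q(5)$ to rational LRS of order~$5$ is open.

\subsection*{The Reduced Subspace Orbit Problem}

Following Bacik and Varonka~\cite{BV}, call an LDS \emph{reduced} if no ratio of distinct eigenvalues is a root of unity and every tail of the orbit spans $\Alg^d$. We write $\orb(d,t)$ for the problem on reduced LDS of dimension $d$ with targets of dimension~$t$. Any instance can be rewritten as finitely many reduced instances of a common dimension, its \emph{inherent dimension}, without increasing the dimension of the target~\cite[Section~2]{BV}. We therefore consider reduced LDS only.

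The main theorem of~\cite{BV}, which to our knowledge is the best available, states that $\orb(d,t)$ is decidable for $t\le2\log_3d$. The proof writes the target as the common zero set of $d-t$ LRS. It then finds a linear combination of them in the \emph{MSTV class}: at most three dominant roots for some Archimedean absolute value, or at most two for a non-Archimedean one. It is also shown in~\cite{BV} that such a combination need not exist for $(d,t)=(8,5)$ or $(11,6)$.

\subsection*{Overview of the results}

Our main result nearly squares the decidable range.

\begin{theorem}\label{thm:main}
There is an explicit function $N$, given by~\eqref{eq:N}, with
\[
\log_2N(t)\le\sqrt{t\log_2t}+O(\sqrt t),
\]
such that $\orb(d,t)$ is decidable whenever $d>N(t)$. In particular, for every $\varepsilon>0$ and all sufficiently large $d$, it is decidable whenever
\[
t\le\Bigl(\frac12-\varepsilon\Bigr)\frac{(\log_2d)^2}{\log_2\log_2d}.
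\]
\end{theorem}

A single algorithm covers all these pairs $(d,t)$, and it computes all $n$ with $A^n\bm x\in S$. The bound improves on~\cite{BV} for every $t\ge5$; see Table~\ref{table}.

\begin{table}[h]
\centering
\begin{tabular}{lrrrrrrr}
\toprule
Target dimension $t$ & 4&5&6&7&8&9&10\\
\midrule
Bacik and Varonka~\cite{BV} & 6&9&12&47&81&141&243\\
Theorem~\ref{thm:main} & 6&8&11&15&20&25&33\\
\bottomrule
\end{tabular}
\caption{The dimension $d$ from which $\orb(d,t)$ is shown decidable.}
\label{table}
\end{table}

We can go further when the eigenvalues satisfy many multiplicative relations. The \emph{multiplicative rank} of an LDS is the rank of the group generated by the ratios of its eigenvalues. For $m\ge2$, let $F_m$ be the piecewise linear function on $[0,\infty)$ that interpolates the values
\[
F_m(T_j)=\binom{m+j-1}{m},\qquad T_j=\frac{j(j+1)}2,\qquad j=0,1,2,\dots
\]

\begin{theorem}\label{thm:rank}
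On LDS of multiplicative rank at most $m$, where $m\ge2$, the problem $\orb(d,t)$ is decidable whenever $d>F_m(t)$. This includes the following cases:
\begin{enumerate}
\item $m=2$ and $t<d$;
\item $m$ and $\varepsilon>0$ are fixed, $d$ is large, and $t\le(\frac12-\varepsilon)(m!\,d)^{2/m}$;
\item $m\le c\log d$ and $t\le c'(\log d)^2$, where $c'>0$ depends only on $c$.
\end{enumerate}
\end{theorem}

For $m=3$ and large $d$ this covers $t\le1.65\,d^{2/3}$. The constant cannot be raised to $2.09$ without progress on the Skolem Problem.

\begin{theorem}\label{thm:hard}
Let $q\ge2$, $d=q(q+1)(2q+1)/6$ and $t=q^2$, so that $t<(3d)^{2/3}$. If $\orb(d,t)$ is decidable on LDS of multiplicative rank~$3$, then $\sk_\Q(5)$ is decidable.
\end{theorem}

The natural goal is thus decidability for $t$ of order $d^{2/3}$ in every rank. We reach it only conditionally.

\begin{theorem}\label{thm:cond}
Assuming the $p$-adic Schanuel Conjecture, $\orb(d,t)$ is decidable whenever $t<d^{2/3}$.
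\end{theorem}

Theorems~\ref{thm:main}--\ref{thm:hard} are unconditional. In Section~\ref{sec:limit} we show that the method behind Theorems~\ref{thm:main} and~\ref{thm:rank} fails on explicit instances with $t\le(\frac14+o(1))(\log_2d)^2$, and on instances of rank $m$ with $t\le m^2d^{2/m}$. So cases~2 and~3 of Theorem~\ref{thm:rank} are optimal for the method up to constant factors, and Theorem~\ref{thm:main} is optimal for it up to a factor $O(\log\log d)$. We have not been able to remove this last factor in general. We make no claims about complexity.

\paragraph{The method and its sources.}
In place of linear combinations of the given LRS, we use the whole ideal generated by them and their complex conjugates. We look in it for a sequence whose dominant part is a product of factors, each involving a single exponential. Baker's theorem applies to such a sequence however many dominant roots it has. If there is none, then discarding a large set of dominant roots must lower a certain rank by a large amount (Proposition~\ref{prop:drop}). The induction in~\cite{BV} gains only two dimensions at each step.

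Several ingredients are borrowed. The use of complex conjugation to halve a set of roots comes from Bacik~\cite{Bacik} and from~\cite{BV}. Combining a relation with its conjugate extends Beukers' trick for three dominant roots, used in~\cite{MST} and explained in~\cite{Bilu}. Applying Baker's theorem to a factorised dominant part is familiar from effective results on curves in tori~\cite{Bilu95,BG,BEGP}, which already give case~1 of Theorem~\ref{thm:rank} when the eigenvalues are simple. Levin~\cite{Levin} extended such results to higher dimension when few places are involved. Theorem~\ref{thm:hard} refines the construction in~\cite[Section~4]{BV}, and Theorem~\ref{thm:cond} rests on a result of Bacik, Ouaknine, Purser and Worrell~\cite{BOPW}.

\section{Preliminaries}

\subsection*{Linear Recurrence Sequences}

Let $(A,\bm x,S)$ be an instance of $\orb(d,t)$. Let $\Lambda$ be the set of eigenvalues of $A$, and let $\mu_\lambda$ be the multiplicity of $\lambda$. Since every tail of the orbit spans the space, $0\notin\Lambda$. The \emph{terms} $n^j\lambda^n$, for $\lambda\in\Lambda$ and $0\le j<\mu_\lambda$, span a $d$-dimensional space $V$ of sequences. The coordinates of $A^n\bm x$ are $d$ linearly independent elements of $V$, so they form a basis. The linear forms vanishing on $S$ therefore give a subspace $C\subseteq V$ of codimension $t$ with
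\[
\{n:A^n\bm x\in S\}=\zero(C):=\{n\in\N:u_n=0\text{ for all }u\in C\}.
\]
Conversely, suppose that $\Lambda$ is \emph{non-degenerate}, meaning that no ratio of distinct elements is a root of unity. Then the vector of all terms is the orbit of a reduced LDS, so every subspace $C\subseteq V$ of codimension $t$ arises in this way. This is the equivalence with the Simultaneous Skolem Problem in~\cite[Section~3]{BV}. From now on an \emph{instance} is such a pair $C\subseteq V$.

Fix a Galois number field $\KK\subset\mathbb C$ containing $\Lambda$ and the coefficients of a basis of $C$, and regard $V$ and $C$ as spaces over $\KK$. Let $\Gamma\subset\KK^\times$ be the group generated by $\Lambda$ and its complex conjugate. We identify the LRS $\sum_\gamma P_\gamma(n)\gamma^n$ with the element $\sum_\gamma P_\gamma(z)[\gamma]$ of the group ring
\[
R=\KK[z][\Gamma].
\]
Complex conjugation acts on $R$, fixing $z$. Let $I\subseteq R$ be the ideal generated by $C$ and $\overline C$. Every sequence in $I$ vanishes on $\zero(C)$.

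\subsection*{Algebraic Number Theory}

We write $M_\KK$ for the set of normalised absolute values on $\KK$, and $h$ for the absolute logarithmic height; see~\cite{BG}. If $\gamma\in\KK^\times$ is not a root of unity, then $h(\gamma)>0$ and $|\gamma|_v\neq1$ for some $v\in M_\KK$. We also use the identity $h(\gamma^n)=|n|h(\gamma)$ and Liouville's inequality $\bigl|\log|\alpha|_v\bigr|\le[\KK:\Q]\,h(\alpha)$ for $\alpha\in\KK^\times$. Every root $\theta$ of a polynomial $\sum_{i\le e}a_iY^i$ with $a_e\ne0$ satisfies $h(\theta)\le\log2+\sum_{i<e}h(a_i/a_e)$.

Our one deep unconditional input is Baker's inequality. The following form is derived in~\cite[Section~2.3]{Bilu} from theorems of Matveev and Yu.

\begin{theorem}\label{thm:baker}
Let $\mathbb L$ be a number field, let $v\in M_{\mathbb L}$ lie above $p\le\infty$, and let $\gamma\in\mathbb L^\times$. There is a constant $c$, computable from $[\mathbb L:\Q]$, $p$ and $\gamma$, such that for all $\alpha\in\mathbb L^\times$ and $n\ge2$ with $\alpha\gamma^n\ne1$,
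\[
|\alpha\gamma^n-1|_v\ge e^{-c\,(h(\alpha)+1)\log n}.
\]
\end{theorem}

\section{Decidability}

\subsection{Split sequences}

\begin{definition}
An LRS $w\in R$ is \emph{split} if, for some $v\in M_\KK$, it can be written as
\begin{equation}\label{eq:split}
w_n=q(n)\prod_{i=1}^{\ell}Q_i(n,\gamma_i^n)+\sum_jP_j(n)\delta_j^n .
\end{equation}
Here $\ell\ge0$, all polynomials have coefficients in $\KK$, and $q$ and the $Q_i$ are non-zero. The $\gamma_i\in\Gamma$ satisfy $|\gamma_i|_v=1$ and are not roots of unity, and the $\delta_j\in\Gamma$ satisfy $|\delta_j|_v<1$. An instance is \emph{split-reducible} if $I$ contains a split LRS.
\end{definition}

\begin{proposition}\label{prop:alg}
There is an algorithm which, given a split-reducible instance, computes the set $\zero(C)$. This set is finite.
\end{proposition}

\begin{proof}
Enumerate the elements of $I$, the absolute values $v$ and the expressions~\eqref{eq:split} until an element of $I$ equals one of these expressions. It suffices to bound the zeros of this $w$, since each $n$ below the bound can then be tested. All constants below are computable.

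Consider a factor $Q(n,\gamma^n)$. For large $n$ we have $Q(n,Y)=a(n)\prod_\theta(Y-\theta)$, where $a$ is a fixed polynomial and $a(n)\neq0$. The roots $\theta$ have bounded degree and height $O(\log n)$. Extend $v$ to their field. As $h(\gamma^n)=nh(\gamma)$, no $\theta$ equals $\gamma^n$ once $n$ is large. Hence
\[
|\gamma^n-\theta|_v=|\theta\gamma^{-n}-1|_v\ge e^{-O((\log n)^2)},
\]
by Theorem~\ref{thm:baker} if $\theta\ne0$ and trivially otherwise. Liouville's inequality gives $|a(n)|_v,|q(n)|_v\ge n^{-O(1)}$ for large $n$. So the first summand in~\eqref{eq:split} has absolute value at least $e^{-O((\log n)^2)}$. The second has absolute value at most $n^{O(1)}\eta^n$ for some $\eta<1$. Thus $w_n\ne0$ beyond a computable bound.
\end{proof}

It remains to bound $d$ in terms of $t$ for instances that are not split-reducible.

\subsection{Counting dominant roots}

Put $\FF=\KK(z)$. Each $\sum_\lambda P_\lambda(n)\lambda^n$ in $C$ gives a vector $(P_\lambda)_\lambda\in\FF^\Lambda$. Let $U$ be the $\FF$-span of these vectors. For $B\subseteq\Lambda$, let $U_B$ consist of the vectors of $U$ supported on $B$, and define
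\[
r(B)=|B|-\dim_\FF U_B .
\]
This is the dimension of the span of the unit vectors indexed by $B$ in $\FF^\Lambda/U$, so $r$ is monotone. Let $m(B)$ be the rank of the group generated by the ratios of elements of $B$.

Working over $\FF$ lets us handle repeated eigenvalues at no cost.

\begin{lemma}\label{lem:mult}
Let $\Lambda_j=\{\lambda\in\Lambda:\mu_\lambda>j\}$ for $j\ge0$. Then $\sum_j|\Lambda_j|=d$ and $\sum_jr(\Lambda_j)\le t$.
\end{lemma}

\begin{proof}
The first claim is clear. Starting from the smallest $\Lambda_j$ and extending bases, choose $B_0\supseteq B_1\supseteq\cdots$ with $B_j\subseteq\Lambda_j$ and $|B_j|=r(B_j)=r(\Lambda_j)$. The terms $n^j\lambda^n$ with $\lambda\in B_j$ span a subspace of $V$ of dimension $\sum_jr(\Lambda_j)$. This subspace meets $C$ trivially, because $U_{B_0}=0$. So its dimension is at most $t$.
\end{proof}

The next lemma is purely algebraic. The binomial coefficient in it is the B\'ezout number of $\mathbb P^{\rho-1}\times\mathbb P^\sigma$, but a direct induction is all we need.

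\begin{lemma}\label{lem:count}
Let $L\supseteq\FF$ be a field, and let $(x_b)_{b\in B}$ be a non-empty finite family in $L^\times$ such that $x_a/x_b$ is transcendental over $\FF$ whenever $a\ne b$. Let $W\subseteq\FF^B$ be a subspace of codimension $\rho$ such that $\sum_bc_bx_b=0$ for all $c\in W$. Then $\rho\ge1$, and the following hold.
\begin{enumerate}
\item If the ratios $x_a/x_b$ generate a group of rank at most $\sigma$, or if the $x_b^{-1}$ span an $\FF$-space of dimension at most $\sigma+1$, then $|B|\le\binom{\rho+\sigma-1}{\sigma}$.
\item If $\sum_b\overline{c_b}\,x_b^{-1}=0$ for all $c\in W$, then $|B|\le2^{\rho-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x_b\neq0$, we have $W\ne\FF^B$, so $\rho\ge1$. For $B'\subseteq B$, let $\rho(B')$ be the codimension of $W\cap\FF^{B'}$ in $\FF^{B'}$. Then $\rho(B')\le\rho$. If equality holds, then every unit vector is congruent modulo $W$ to a vector supported on $B'$.

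We induct on $|B|$, the case $|B|=1$ being trivial. Otherwise some ratio $y=x_a/x_b$ is transcendental. Extend the order of vanishing at $y=0$ from $\FF(y)$ to a valuation $\nu$ on $L$. Let $B'$ be the set of indices at which $\nu(x_b)$ is least, and let $B''=B\setminus B'$. Both sets are non-empty. As $\nu$ is trivial on $\FF$, we obtain three facts.
\begin{itemize}
\item No $x_b$ with $b\in B'$ is a linear combination of the $x_c$ with $c\in B''$. Hence $\rho(B'')\le\rho-1$.
\item No $x_c^{-1}$ with $c\in B''$ is a linear combination of the $x_b^{-1}$ with $b\in B'$. Hence the inverses indexed by $B'$ span a smaller space than all the inverses do. Under the hypothesis of part~2, it also follows that $\rho(B')\le\rho-1$.
\item The ratios within $B'$ lie in the kernel of $\nu$, whereas $y$ does not. Hence they generate a group of smaller rank.
\end{itemize}
In part~1 it follows that $\sigma\ge1$, and induction gives
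\[
|B|=|B'|+|B''|\le\binom{\rho+\sigma-2}{\sigma-1}+\binom{\rho+\sigma-2}{\sigma}=\binom{\rho+\sigma-1}{\sigma}.
\]
In part~2 it gives $|B|\le2^{\rho-2}+2^{\rho-2}$.
\end{proof}

Given $B\subseteq\Lambda$ and $v\in M_\KK$, write $B^+$ for the set of \emph{dominant} elements of $B$, those at which $|\cdot|_v$ is largest, and put $B^-=B\setminus B^+$. The word \emph{modulus} refers to the usual absolute value on $\KK\subset\mathbb C$.

\begin{proposition}\label{prop:drop}
Suppose that the instance is not split-reducible. Let $B\subseteq\Lambda$ be non-empty, let $v\in M_\KK$, and put $\rho=r(B)-r(B^-)$. Then $\rho\ge1$, and:
\begin{enumerate}
\item $|B^+|\le\binom{\rho+m(B^+)-1}{\rho-1}$;
\item if all elements of $B^+$ have the same modulus, then $|B^+|\le\binom{\rho+r(B^+)-2}{\rho-1}$;
\item if $v$ is the modulus, then $|B^+|\le2^{\rho-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
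Let $I'$ be the ideal of $\FF[\Gamma]$ generated by $I$. Let $O\subseteq\FF[\Gamma]$ be the subring spanned by the $[\gamma]$ with $|\gamma|_v\le1$, and let $\Gamma_v=\{\gamma\in\Gamma:|\gamma|_v=1\}$. Deleting all summands with $|\gamma|_v<1$ is a surjective ring homomorphism $O\to\FF[\Gamma_v]$. The image $J$ of $I'\cap O$ is therefore an ideal.

Let $\Sigma\subseteq\FF[\Gamma_v]$ be the set of finite products, including the empty one, of elements $Q(z,[\gamma])$, where $Q$ is a non-zero polynomial over $\KK$ and $\gamma\in\Gamma_v$ is not a root of unity. If an element of $I'\cap O$ mapped into $\Sigma$, then clearing its denominators would give a split LRS in $I$. So $J$ is disjoint from the multiplicative set $\Sigma$, and hence lies in a prime ideal $\mathfrak p$ that is disjoint from $\Sigma$. Let $L$ be the fraction field of $\FF[\Gamma_v]/\mathfrak p$. By the choice of $\Sigma$, every $\gamma\in\Gamma_v$ that is not a root of unity has an image in $L$ that is transcendental over $\FF$.

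Fix $\beta\in B^+$, and for $\lambda\in B^+$ let $x_\lambda\in L^\times$ be the image of $[\lambda/\beta]$. Since $\Lambda$ is non-degenerate, the ratios of these elements at distinct indices are transcendental. Let $W$ be the projection of $U_B$ to $\FF^{B^+}$. The projection has kernel $U_{B^-}$, so $W$ has codimension
\[
|B^+|-\dim U_B+\dim U_{B^-}=\rho .
\]
For $c\in U_B$, the element $\sum_{\lambda\in B}c_\lambda[\lambda/\beta]$ lies in $I'\cap O$. Hence $\sum_{\lambda\in B^+}c_\lambda x_\lambda=0$. Lemma~\ref{lem:count} now gives $\rho\ge1$ and, with $\sigma=m(B^+)$, part~1.

Suppose that the elements of $B^+$ have the same modulus, so that $\overline{\lambda/\beta}=\beta/\lambda$ for $\lambda\in B^+$. Recall that $I'$ is stable under conjugation. For $c\in U_{B^+}$, the element $\sum_\lambda\overline{c_\lambda}\,[\beta/\lambda]$ thus lies in $I'\cap\FF[\Gamma_v]\subseteq J$. So the $x_\lambda^{-1}$ span a space of dimension at most $r(B^+)$. Lemma~\ref{lem:count} with $\sigma=r(B^+)-1$ gives part~2.

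Finally, if $v$ is the modulus, then $O$ is stable under conjugation too. For every $c\in U_B$ we may then conjugate $\sum_{\lambda\in B}c_\lambda[\lambda/\beta]$ within $I'\cap O$, which yields $\sum_{\lambda\in B^+}\overline{c_\lambda}\,x_\lambda^{-1}=0$. The last part of Lemma~\ref{lem:count} gives part~3.
\end{proof}

In particular, for such instances $r(B)\ge1$ whenever $B$ is non-empty.

\subsection{The general bound}

Define $E(1)=1$ and, for $r\ge2$,
\begin{equation}\label{eq:E}
E(r)=\max_{1\le\rho<r}\left(E(r-\rho)+\min\left\{E(r-\rho),\binom{r+\rho-3}{\rho-1}\right\}\right).
\end{equation}
Taking $\rho=1$ shows that $E$ is increasing. Put $N(0)=0$ and, for $t\ge1$,
\begin{equation}\label{eq:N}
N(t)=\max\Bigl\{\sum_i\min\{2^{\rho_i-1},E(t)\}\ :\ \rho_1,\rho_2,\ldots\in\Z_{\ge1},\ \sum_i\rho_i\le t\Bigr\}.
\end{equation}
For $t=1,\dots,10$ the values are
\begin{align*}
E(t)&=1,2,3,4,6,8,12,15,20,24,\\
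N(t)&=1,2,3,5,7,10,14,19,24,32.
\end{align*}

\begin{lemma}\label{lem:equal}
Suppose that the instance is not split-reducible. If all elements of a non-empty set $B\subseteq\Lambda$ have the same modulus, then $|B|\le E(r(B))$.
\end{lemma}

\begin{proof}
We induct on $|B|$ and may assume $|B|\ge2$. By non-degeneracy, some $|\cdot|_v$ is not constant on $B$. Define $|x|_{v'}=|\overline x|_v$. Since $\lambda\overline\lambda$ is constant on $B$, so is $|\lambda|_v|\lambda|_{v'}$. The dominant sets for $v$ and $v'$ are therefore disjoint. After exchanging $v$ and $v'$ if necessary, we have $|B^+|\le|B^-|$ for~$v$.

Write $r=r(B)$ and $\rho=r-r(B^-)$, so that $1\le\rho<r$. No element of $B^+$ is dominant for $v'$, so Proposition~\ref{prop:drop} applied to $v'$ gives $r(B^+)\le r-1$. Its second part, applied to $v$, then gives $|B^+|\le\binom{r+\rho-3}{\rho-1}$. By induction, $|B^+|\le|B^-|\le E(r-\rho)$. The claim follows from~\eqref{eq:E}.
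\end{proof}

\begin{lemma}\label{lem:growth}
We have $\log_2E(t)\le\sqrt{t\log_2t}+O(\sqrt t)$.
\end{lemma}

\begin{proof}
Let $t\ge2$. Unfolding~\eqref{eq:E} gives integers $1=e_0<e_1<\dots<e_\ell=E(t)$ and $\rho_1,\dots,\rho_\ell\ge1$ with $\sum_i\rho_i=t-1$, such that
\[
e_i\le2e_{i-1},\qquad e_i-e_{i-1}\le\binom{t+\rho_i-2}{\rho_i-1}.
\]
This binomial coefficient is the coefficient of $x^{\rho_i-1}$ in $(1-x)^{-t}$. Evaluating at $x=1/(1+\sqrt t)$ bounds it by $(1+\sqrt t)^{\rho_i}\exp(\sqrt t)$. Put $a=\log_2(1+\sqrt t)$ and $b=\log_2\bigl(t\exp(\sqrt t)\bigr)$.

Call step $i$ \emph{large} if $e_i-e_{i-1}\ge e_i/t$. For a large step we have $\log_2e_i\le a\rho_i+b$. There are at most $t-1$ other steps, and each multiplies $e_{i-1}$ by less than $t/(t-1)$. Together they contribute less than $2$ to $\log_2E(t)$.

Let $0=s_0<s_1<\dots<s_k$ be the partial sums of $\log_2(e_i/e_{i-1})$ over the large steps. If the $j$-th large step is step $i$, then $s_j-s_{j-1}\le1$ and $s_j\le\log_2e_i\le a\rho_i+b$. Hence
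\[
\int_{s_{j-1}}^{s_j}\max\{x-b,0\}\,dx\le a\rho_i .
\]
Summing over $j$ gives $\frac12\max\{s_k-b,0\}^2\le at$. Therefore $\log_2E(t)\le\sqrt{2at}+b+2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an instance is not split-reducible. Fix $j$ and partition $\Lambda_j$ into classes $B_1,B_2,\dots$ of equal modulus, in order of decreasing modulus. Put
\[
\rho_i=r(B_i\cup B_{i+1}\cup\cdots)-r(B_{i+1}\cup B_{i+2}\cup\cdots),
\]
so that $\sum_i\rho_i=r(\Lambda_j)$. Proposition~\ref{prop:drop} gives $\rho_i\ge1$ and $|B_i|\le2^{\rho_i-1}$. Since $r(B_i)\le r(\Lambda_0)\le t$, Lemma~\ref{lem:equal} gives $|B_i|\le E(t)$. Summing over $i$ and $j$ and using Lemma~\ref{lem:mult}, we obtain $d\le N(t)$.

So every instance with $d>N(t)$ is split-reducible, and Proposition~\ref{prop:alg} applies. The estimate for $N$ follows from $N(t)\le tE(t)$ and Lemma~\ref{lem:growth}.

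For the last assertion, let $k=\log_2d$ and $t\le(\frac12-\varepsilon)k^2/\log_2k$. For large $d$ we have $\log_2t\le2\log_2k$, so $t\log_2t\le(1-2\varepsilon)k^2$. Also $\sqrt t=o(k)$. Hence $\log_2N(t)<k$ for large $d$.
\end{proof}

To compare with~\cite{BV} for all $t$, note that~\eqref{eq:E} gives $E(r)\le\max\{E(r-1)+1,2E(r-2)\}$ for $r\ge3$. By induction, $E(t)\le2^{(t+1)/2}$. Each summand in~\eqref{eq:N} is then at most $\frac{2\rho_i}{t+3}2^{(t+1)/2}$, so $N(t)<2^{(t+3)/2}$. Thus $N(t)+1<3^{t/2}$ for all $t\ge7$.

\subsection{Bounded multiplicative rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Pascal's rule gives, for $j\ge1$,
\[
F_m(T_j)-F_m(T_{j-1})=\binom{m+j-2}{m-1},
\]
and for $m\ge3$ the right-hand side is $F_{m-1}(T_j)$. The slope of $F_m$ on $[T_{j-1},T_j]$ is therefore $s_j=\frac1j\binom{m+j-2}{m-1}$. As $s_{j+1}/s_j=(m+j-1)/(j+1)\ge1$, the function $F_m$ is convex and increasing. Since $F_m(0)=0$, it is superadditive. Note that $F_2(t)=t$.

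Suppose that the instance is not split-reducible. We claim that
\begin{equation}\label{eq:claim}
|B|\le F_m(r(B))\qquad\text{for all $m\ge2$ and $B\subseteq\Lambda$ with $m(B)\le m$.}
\end{equation}
By Lemma~\ref{lem:mult} and superadditivity this implies $d\le F_m(t)$. The main assertion then follows from Proposition~\ref{prop:alg}.

We prove~\eqref{eq:claim} by induction on $|B|$. The case $|B|\le1$ is clear. Otherwise choose $v$ that is not constant on $B$, so that $m(B^+)\le m-1$. Write $r=r(B)$ and $\rho=r-r(B^-)$. By induction $|B^-|\le F_m(r-\rho)$, so it suffices to show that
\[
|B^+|\le F_m(r)-F_m(r-\rho).
\]
The first part of Proposition~\ref{prop:drop} gives $|B^+|\le\binom{\rho+m-2}{m-1}=\rho s_\rho$, which settles the case $m=2$. Let $m\ge3$. Since $r\ge2$, we can write $r=(1-\theta)T_{j-1}+\theta T_j$ with $j\ge2$ and $0<\theta\le1$.

\textbf{Case (1)}: $\rho\le j-1$. Then $r-\rho\ge T_{j-2}$, so
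\[
F_m(r)-F_m(r-\rho)\ge\rho s_{j-1}\ge\rho s_\rho\ge|B^+|.
\]

\textbf{Case (2)}: $\rho\ge j$. Then $r-\rho\le T_{j-1}-(1-\theta)j\le(1-\theta)T_{j-2}+\theta T_{j-1}$, so
\[
F_m(r)-F_m(r-\rho)\ge(1-\theta)F_{m-1}(T_{j-1})+\theta F_{m-1}(T_j)=F_{m-1}(r).
\]
By induction, $|B^+|\le F_{m-1}(r(B^+))\le F_{m-1}(r)$. This proves~\eqref{eq:claim}.

It remains to check the three listed cases. The first holds because $F_2(t)=t$. The second holds because $F_m(t)\sim(2t)^{m/2}/m!$ as $t\to\infty$. For the third, let $1\le t\le c'(\log d)^2$ and $j=\lceil\sqrt{2t}\,\rceil$. Then $j\le\eta\log d$ with $\eta=3\sqrt{c'}$. The function $(e(m+j)/j)^j$ increases in both $m$ and $j$, so
\[
F_m(t)\le\binom{m+j}{j}\le\Bigl(\frac{e(m+j)}{j}\Bigr)^j\le d^{\,\eta\log(e(c+\eta)/\eta)}.
\]
The exponent is less than $1$ when $\eta$ is small enough.
\end{proof}

\subsection{Limits of split-reducibility}\label{sec:limit}

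\begin{proposition}\label{prop:limit}
There are instances over $\Q(i)$ that are not split-reducible and have the following parameters:
\begin{enumerate}
\item $d=\binom{2k}{k}$ and $t\le(k+1)^2=(\frac14+o(1))(\log_2d)^2$, with multiplicative rank less than $2k$, for every $k\ge2$;
\item $d=(\ell+1)^m$ and $t\le m^2d^{2/m}$, with multiplicative rank $m$, for all $m\ge3$ and $\ell\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi_1,\dots,\pi_m$ be Gaussian primes above distinct rational primes congruent to $1$ modulo $4$, and let $c_1,\dots,c_m\in\Q(i)$ be distinct. Put
\[
\omega_j=\frac{\pi_j}{\overline{\pi_j}},\qquad y_j=\frac{X-c_j}{Y-\overline{c_j}}.
\]
The $\omega_j$ are multiplicatively independent. For a finite set $D\subset\Z^m$, take the simple roots $\Lambda=\{\omega^a:a\in D\}$, in multi-index notation. Let $C$ consist of the sequences $\sum_{a\in D}\alpha_a(\omega^a)^n$ for which $\sum_a\alpha_ay^a=0$. Then $d=|D|$, and $t$ is the dimension of the span of the rational functions $y^a$ with $a\in D$.

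For part~1, take $m=2k$ and let $D$ be the set of $0/1$ vectors with $k$ ones. Multiplied by $\prod_j(Y-\overline{c_j})$, each $y^a$ becomes a polynomial of degree $k$ in each of $X$ and $Y$. So $t\le(k+1)^2$. For part~2, take $D=\{0,\dots,\ell\}^m$. In the same way, $t\le(m\ell+1)^2\le m^2d^{2/m}$.

Let $\phi:R\to\KK(z,X,Y)$ be the $\KK[z]$-algebra homomorphism sending $[\omega^a]$ to $y^a$. It annihilates $C$. Conjugating coefficients and exchanging $X$ with $Y$ sends $y_j$ to $y_j^{-1}$, and $\overline{\omega_j}=\omega_j^{-1}$. Hence $\phi$ annihilates $\overline C$ as well, and therefore $I$.

It remains to show that $\phi(w)\ne0$ for every $w$ of the form~\eqref{eq:split}. For the given $v$, at most one index $j$ has $|\omega_j|_v\ne1$. If there is none, then no $\delta_j$ occurs in $w$. Each $\phi([\gamma_i])$ is a non-constant function of $X$ and $Y$, so $\phi(w)$ is a product of non-zero factors.

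If $|\omega_j|_v<1$, substitute $X=c_j$. The second summand of~\eqref{eq:split} involves only monomials $\omega^a$ with $a_j>0$, so its image vanishes. Each $\gamma_i$ equals $\omega^a$ for some $a\ne0$ with $a_j=0$, and its image becomes
\[
\prod_{l\ne j}\Bigl(\frac{c_j-c_l}{Y-\overline{c_l}}\Bigr)^{a_l}.
\]
This is a non-constant function of $Y$, so again $\phi(w)\neq0$. If $|\omega_j|_v>1$, substitute $Y=\overline{c_j}$ and argue in the same way.
\end{proof}

These instances have a geometric meaning. Draw through each point $c_j$ the real line with direction $\pi_j^n$. If these $m$ rotating lines meet at a point $X\in\mathbb C$ other than the $c_j$, then $y_j(X,\overline X)=\omega_j^n$ for all $j$, and so $n\in\zero(C)$. We do not know how to determine such times of concurrency in general. Proposition~\ref{prop:limit} is a limitation of our method, and we do not claim that it implies Skolem-hardness.

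\section{Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
As recalled in~\cite[Appendix~B]{BV}, the problem $\sk_\Q(5)$ reduces to the case of a non-zero LRS
\[
u_n=\alpha_1\lambda_1^n+\overline{\alpha_1}\,\overline{\lambda_1}^{\,n}+\alpha_2\lambda_2^n+\overline{\alpha_2}\,\overline{\lambda_2}^{\,n}+\alpha_3\lambda_3^n
\]
whose roots are non-degenerate and satisfy $|\lambda_1|=|\lambda_2|>|\lambda_3|$. Put $\xi=\lambda_2/\lambda_1$, $\eta=\overline{\lambda_2}/\lambda_1$ and $\zeta=\lambda_3/\lambda_1$. Then $\overline{\lambda_1}/\lambda_1=\xi\eta$, so these three numbers generate all ratios of roots. If they are multiplicatively dependent, which can be tested, then case~1 of Theorem~\ref{thm:rank} decides whether $u$ has a zero. Assume that they are independent, and let
\[
\Pi_q=\{(a,b,c)\in\N^3:a+c<q,\ b+c<q\}.
\]
We have $|\Pi_q|=1^2+2^2+\dots+q^2=d$. The roots of $u_n/\lambda_1^n$ are among the numbers $\xi^a\eta^b\zeta^c$ with $(a,b,c)\in\Pi_2$, and $\Pi_{q-1}+\Pi_2\subseteq\Pi_q$. Let $V$ be spanned by the sequences $(\xi^a\eta^b\zeta^c)^n$ with $(a,b,c)\in\Pi_q$. Then the sequences
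\[
(\xi^a\eta^b\zeta^c)^n\,u_n/\lambda_1^n,\qquad(a,b,c)\in\Pi_{q-1},
\]
lie in $V$. They are linearly independent, since a Laurent polynomial ring has no zero divisors. Their span $C$ has codimension $|\Pi_q|-|\Pi_{q-1}|=q^2$, and $\zero(C)$ is the zero set of $u$. This is an instance of $\orb(d,t)$ of multiplicative rank~$3$. Finally, $d>q^3/3$ gives $t<(3d)^{2/3}$.
\end{proof}

\section{Conditional Decidability}

The $p$-adic Schanuel Conjecture asserts that if $a_1,\dots,a_k\in\mathbb C_p$ are linearly independent over $\Q$ and lie in the domain of the exponential function, then $\Q(a_1,\dots,a_k,\exp a_1,\dots,\exp a_k)$ has transcendence degree at least $k$.

If $\Gamma$ is torsion-free, then $\KK[z][\Gamma]$ is a Laurent polynomial ring over $\KK[z]$, and so has unique factorisation. Two LRS are \emph{coprime} if they have no common non-unit factor in such a ring.

\begin{theorem}[\cite{BOPW}]\label{thm:BOPW}
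Assuming the $p$-adic Schanuel Conjecture, it is decidable whether two coprime non-degenerate integer LRS have a common zero in $\N$.
\end{theorem}

For non-zero sequences the set of common zeros is finite, by the Skolem--Mahler--Lech theorem. It can be computed by applying Theorem~\ref{thm:BOPW} to successive tails, since shifting preserves coprimality.

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Let $M$ be the number of roots of unity in $\KK$. We treat each residue class of $n$ modulo $M$ separately, which by non-degeneracy leaves $d$ and $t$ unchanged. All roots now lie in the torsion-free group of $M$-th powers in $\KK^\times$. Enlarge $\Gamma$ to the group generated by all their Galois conjugates, and compute a basis of it.

Let $g\in R$ be the greatest common divisor of a basis of $C$, and put $C'=\{u/g:u\in C\}$. Then $\zero(C)=\zero(C')\cup\zero(g)$. We compute both sets.

\textbf{The set $\zero(C')$.} For $f\in R$, let $f^*$ be the product of the conjugates of $f$ under $\mathrm{Gal}(\KK/\Q)$. Choose a non-zero $f_1\in C'$. Each irreducible factor of $f_1^*$ divides only the elements of a proper subspace of $C'$. So we can find a non-zero $f_2\in C'$ coprime to $f_1^*$. As $f_1^*$ is Galois invariant, it is coprime to $f_2^*$ as well. Both $f_1^*$ and $f_2^*$ are non-degenerate rational LRS, and they become integer LRS after multiplication by $b^{Mn+1}$ for a suitable positive integer $b$. Their common zeros include $\zero(C')$, which can therefore be computed using Theorem~\ref{thm:BOPW}.

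\textbf{The set $\zero(g)$.} Regard $\Gamma$ as a lattice, and call the convex hull of the roots of an LRS its \emph{Newton polytope}. If that of $g$ has dimension at most~$2$, then $g$ has multiplicative rank at most~$2$. The proof of Theorem~\ref{thm:rank} then computes $\zero(g)$. We show that the alternative contradicts $t<d^{2/3}$.

Suppose that the Newton polytope of $g$ has three edges with linearly independent directions $e_1,e_2,e_3$. Let
\[
H=\{(j,\lambda):\lambda\in\Lambda,\ 0\le j<\mu_\lambda\}\subset\Z\times\Gamma,
\]
so that $|H|=d$, and let $H_i$ be the projection of $H$ along $e_i$. On each line parallel to $e_i$ that meets $\Lambda$, select one root of largest multiplicity. Exactly $|H_i|$ terms belong to the selected roots.

Newton polytopes add under multiplication. Hence every non-zero multiple of $g$ has an edge parallel to $e_i$, and so has two roots on one such line. It follows that the span of the selected terms meets $C$ trivially, and thus $|H_i|\le t$.

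Partition $H$ into its intersections $H^s$ with the translates of the span of $e_1,e_2,e_3$. The Loomis--Whitney inequality~\cite{LW} gives $|H^s|^2\le|H_1^s|\,|H_2^s|\,|H_3^s|$, where $H^s_i$ is the projection of $H^s$ along $e_i$. By H\"older's inequality,
\[
d^{2/3}\le\sum_s|H^s|^{2/3}\le\sum_s\prod_{i=1}^3|H_i^s|^{1/3}\le\prod_{i=1}^3|H_i|^{1/3}\le t,
\]
which is the required contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bacik} P.~Bacik. Completing the picture for the Skolem Problem on order-4 linear recurrence sequences. \emph{TheoretiCS} 4, 2025.

\bibitem{BOPW} P.~Bacik, J.~Ouaknine, D.~Purser and J.~Worrell. On the $p$-adic Skolem Problem. \emph{STACS 2026}. arXiv:2504.14413.

\bibitem{BV} P.~Bacik and A.~Varonka. On the Subspace Orbit Problem and the Simultaneous Skolem Problem. \emph{LICS 2026}. arXiv:2601.18349.

\bibitem{BEGP} A.~B\'erczes, J.-H.~Evertse, K.~Gy\H{o}ry and C.~Pontreau. Effective results for points on certain subvarieties of tori. \emph{Math. Proc. Cambridge Philos. Soc.} 147, 2009.

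\bibitem{Bilu95} Yu.~Bilu. Effective analysis of integral points on algebraic curves. \emph{Israel J. Math.} 90, 1995.

\bibitem{Bilu} Yu.~Bilu. Skolem Problem for linear recurrence sequences with 4 dominant roots (after Mignotte, Shorey, Tijdeman, Vereshchagin and Bacik). arXiv:2501.16290, 2025.

\bibitem{BG} E.~Bombieri and W.~Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.

\bibitem{COW} V.~Chonev, J.~Ouaknine and J.~Worrell. On the complexity of the Orbit Problem. \emph{J. ACM} 63, 2016.

\bibitem{KL} R.~Kannan and R.~J.~Lipton. Polynomial-time algorithm for the orbit problem. \emph{J. ACM} 33, 1986.

\bibitem{Levin} A.~Levin. Linear forms in logarithms and integral points on higher-dimensional varieties. \emph{Algebra \& Number Theory} 8, 2014. arXiv:1303.4125.

\bibitem{LW} L.~H.~Loomis and H.~Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.} 55, 1949.

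\bibitem{MST} M.~Mignotte, T.~N.~Shorey and R.~Tijdeman. The distance between terms of an algebraic recurrence sequence. \emph{J. Reine Angew. Math.} 349, 1984.

\bibitem{Ver} N.~K.~Vereshchagin. Occurrence of zero in a linear recursive sequence. \emph{Math. Notes} 38, 1985.
\end{thebibliography}

\end{document}
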